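# Tight Approximation Bounds for Routing in Non-Isotonic Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secret-key rate of a chain of swap-ASAP quantum repeaters is not isotonic, so Dijkstra's algorithm can miss the best path through a network. The known algorithms for this problem lack either a polynomial bound on their running time or a guarantee on their output. In this work we give a deterministic algorithm that has both. For every fidelity and coherence time, it approximates the rate–fidelity tradeoff to accuracy $\epsilon$ in time $2^{O(\ell^2\log\ell)}$ times a fixed polynomial in the input size, where $\ell=\ln(1/\epsilon)$. For bounded link lengths the first factor improves to $2^{O(\ell^2)}$. The algorithm achieves a fraction $1-\epsilon$ of the key rate of every path whose secret-key fraction is at least $\epsilon$. We then show that both exponents are optimal under the exponential time hypothesis. A condition on the secret-key fraction is also necessary, because it is NP-hard to decide whether any path produces key at all.

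## I. Introduction

Quantum networks use repeaters to distribute entanglement over distances that photons cannot cover directly. Before two users can be served, a path of repeaters has to be selected. Its quality depends on how often it delivers an entangled pair and on how noisy that pair is. Both depend on the random times at which the individual links succeed.

Tang, Hinkley, Goodenough, Krastanov and Avis [1] showed that the secret-key rate of swap-ASAP repeaters is non-isotonic: appending the same edge to two paths can reverse their ranking. Improving on Caleffi's exhaustive enumeration [2], they gave an exact best-first search (BeFS-EXACT) and three heuristics. No polynomial time bound is proved for the exact search, and no approximation guarantee for the heuristics.

This paper makes two contributions. First, we give a polynomial-time approximation scheme for the model of [1], including its random waiting times and memory decoherence (Theorem 1). The degree of the polynomial does not depend on the accuracy, the fidelity or the coherence time. Second, we prove that its dependence on the accuracy is optimal (Theorem 2) and that a margin in its guarantee is unavoidable (Theorem 3).

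The closest later result is the QLSP algorithm of Bacciottini, Maji, Towsley and Vardoyan [3]. It is a fully polynomial-time approximation scheme (FPTAS) for the key rate, given a margin above the key threshold. However, it requires inverse rates to add and Werner parameters to multiply along a path, and it admits decoherence only as a constant factor. The utility-based routing of Kar and Mukhopadhyay [4] also excludes decoherence. Swap-ASAP chains obey neither composition rule, and Theorem 2 shows that they have no FPTAS unless FPT = W[1].

We build on several known ideas. Rounding an additive cost to approximate a Pareto set goes back to [5], [6], and reducing concave path objectives to linear ones appears in [7]. Guessing the distribution of a maximum is used in [8], and exponential sums are used for stochastic path problems in [9]. Our count of distributions is related to entropy bounds for Laplace transforms [10]. The expected noise of a fixed swap-ASAP chain was computed in [11], [12]. Our first lower bound is in the spirit of hardness results for norm maximization in low dimension [13], [14]. Here the extra difficulty is that a fiber length is the only parameter of an edge.

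Sec. II defines the problem, Sec. III presents the algorithm, and Sec. IV states the lower bounds. We conclude in Sec. V. Longer proofs are in the Appendix.

## II. Problem Statement

### A. Utility Function

We use the model of [1]. The network is an undirected graph with $n$ nodes, and a *full path* is a simple path from the source to the destination. An attempt on an edge of length $L_e>0$ km succeeds with probability $p_e=1-q_e=10^{-L_e/50}$. Links have Werner parameter $w_0=(4F-1)/3\in[0,1]$, and memories have coherence time $T\in(0,\infty]$.

On a path $P=(e_1,\dots,e_k)$, every round of attempts lasts $\tau=\max_iL_{e_i}/c_{\rm f}$, where $c_{\rm f}$ is the speed of light in fiber. Edge $e_i$ first succeeds in round $X_i$. The $X_i\in\{1,2,\dots\}$ are independent geometric variables with parameters $p_{e_i}$. Define

$$M(P)=\mathbb E\max_iX_i,\qquad Z_\theta(P)=\mathbb E\prod_{i<k}\theta^{|X_i-X_{i+1}|}.$$

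The entangling rate and the end-to-end Werner parameter are

$$R(P)=\frac1{\tau M(P)},\qquad W(P)=w_0^kZ_\theta(P),\quad\theta=e^{-\tau/T}.$$

The secret-key rate is $\mathrm{SKR}=R\cdot\mathrm{SKF}$. The secret-key fraction is $\mathrm{SKF}=\phi(W)$, where

$$\phi(w)=\max\{0,\,1-2h((1-w)/2)\}$$

and $h$ is the binary entropy. This is the key fraction of the average state, as in the proofs of [1]. It is positive exactly when $W>w_{\rm th}\approx0.78$. The state is entangled exactly when $W>1/3$.

The input size $|I|$ is the bit length of the instance plus the largest edge length, which accounts for the bits needed to write down $p_e$.

### B. Walks

Our search allows nodes to repeat. We extend $M$ and $Z_\theta$ to walks by giving each traversal its own independent variable. The next lemma shows that loops can be removed afterwards.

**Lemma 1.** *If $P'$ is a nonempty subsequence of $P$ and $\theta'\ge\theta$, then $M(P')\le M(P)$ and $Z_{\theta'}(P')\ge Z_\theta(P)$.*

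*Proof.* Deleting entries of a sequence cannot increase its maximum. By the triangle inequality, it cannot increase $\sum_i|X_i-X_{i+1}|$ either. ∎

For fixed $F<1$, a path that yields key has $O(1/(1-F))$ edges [1]. Enumeration therefore takes time $n^{O(1/(1-F))}$, with an exponent that diverges as the hardware improves.

## III. Approximation Algorithm

Fix $\epsilon\le1/12$ and let $\ell=\ln(1/\epsilon)$. The algorithm tries every edge $e^*$ as the longest edge of the path and deletes all longer edges. This fixes $\tau_*=L_{e^*}/c_{\rm f}$ and $\theta=e^{-\tau_*/T}$, and we write $Z=Z_\theta$.

### A. An Additive Bound on the Waiting Time

The logarithm of the distribution function of $\max_iX_i$ is a sum over edges, and $M$ is concave in that sum. Each tangent to $M$ is therefore an additive upper bound. To define these tangents, let

$$\Delta=\lceil\epsilon/p_{e^*}\rceil,\qquad\nu_e=-\Delta\ln q_e\ge\epsilon,\qquad J=\lceil\epsilon^{-1}\ln(n/\epsilon^2)\rceil,$$

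and $H_e(t)=-\ln(1-e^{-\nu_et})$. For $g\in[0,1]^J$, with $0\ln0=0$, put

$$\mathrm{cost}_g(P)=\sum_{e\in P}\Big\lceil\frac n\epsilon\sum_{t=1}^Jg_tH_e(t)\Big\rceil,$$

$$\hat M_g(P)=\Delta\Big(1+\epsilon+\sum_{t=1}^J(1-g_t+g_t\ln g_t)+\frac\epsilon n\,\mathrm{cost}_g(P)\Big).$$

A small set of tangents is enough to serve all paths.

**Lemma 2.** *Every walk $P$ with at most $n$ edges satisfies $M(P)\le\hat M_g(P)$ for every $g$. Moreover, one can list a set $\mathcal N\subset[0,1]^J$ such that every path $Q$ containing $e^*$ has some $g\in\mathcal N$ with*

$$\hat M_g(Q)\le(1+7\epsilon)M(Q),\qquad\mathrm{cost}_g(Q)\le nJ/\epsilon+n.$$

*The size of $\mathcal N$ is $2^{O(\ell^2\log\ell)}n^{O(1)}$. If the lengths are bounded by a constant, it is $2^{O(\ell^2)}n^{O(1)}$.*

### B. Signatures

Memory noise correlates a prefix with its continuation. On a path that delivers entanglement, however, only the last $O(\ell)$ edges of the prefix contribute appreciably to this correlation. Let

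$$r=2\lceil\log_2(24/\epsilon)\rceil,\qquad\delta=\frac{\epsilon}{12r^2},\qquad\beta_e=-\ln\mathbb E\,\theta^{X_e-1}=\ln\frac{1-q_e\theta}{p_e}.$$

For a walk $(e_1,\dots,e_k)$, let $Z_i$ be the value of $Z$ on its first $i$ edges. Its *signature* is the list

$$\big(\lfloor\beta_{e_{k-j}}/\delta\rfloor,\ \lfloor Z_{k-j}/\delta\rfloor\big),\qquad j=1,\dots,\min(r,k-1).$$

Among walks with the same signature, $Z$ is approximately isotonic. We write $\oplus$ for concatenation.

**Lemma 3.** *Walks with $Z\ge1/4$ have $2^{O(\ell^2)}$ possible signatures. Let $P,P'$ have the same number of edges, the same last edge $e$ and the same signature, with $Z(P')\ge Z(P)\ge1/4$. Then for every continuation $S$ with first edge $e'$,*

$$Z(P'\oplus S)\ge Z(P\oplus S)-\frac\epsilon6\,\mathbb E\big[1-\theta^{|X_e-X_{e'}|}\big].$$

The error is proportional to the noise at the current repeater. These noise terms have a bounded sum, so the total error does not grow with the length of the path.

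### C. Signature Search

**Algorithm 1.** For every edge $e^*$ and every $g\in\mathcal N$:

1. For $k=1,\dots,n-1$, extend each stored walk with $k-1$ edges by one edge in all possible ways. Start from the empty walk at the source.
2. Discard walks with $Z<1/4$ or $\mathrm{cost}_g>2nJ/\epsilon$.
3. Group the remaining walks by last directed edge, cost and signature. From each group, store one walk with the largest $Z$.
4. For each stored walk $P$ that ends at the destination, set $\hat R=1/(\tau_*\hat M_g(P))$ and $\hat W=w_0^kZ(P)$. Output these two numbers together with the path obtained by removing the loops of $P$.

Appendix A computes $Z$ by an exact recursion, so no sampling is needed.

**Theorem 1.** *Every output $(P,\hat R,\hat W)$ of Algorithm 1 satisfies $R(P)\ge\hat R$ and $W(P)\ge\hat W$. For every full path $Q$ with $W(Q)\ge1/3$, some output satisfies*

$$\hat R\ge(1-8\epsilon)R(Q),\qquad\hat W\ge W(Q)-\epsilon.$$

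*The running time is $2^{O(\ell^2\log\ell)}|I|^{O(1)}$. If the lengths are bounded by a constant, it is $2^{O(\ell^2)}|I|^{O(1)}$.*

**Corollary 1.** *Within the same time bounds, one can find a full path $P$ such that, for every full path $Q$,*

$$\mathrm{SKR}(P)\ge R(Q)\big(\mathrm{SKF}(Q)-\epsilon^2\big).$$

*In particular, $\mathrm{SKR}(P)\ge(1-\epsilon)\,\mathrm{SKR}(Q)$ whenever $\mathrm{SKF}(Q)\ge\epsilon$.*

*Proof.* Run Algorithm 1 with accuracy $\epsilon'=\epsilon^4/144$. Return the output that maximizes $\hat R\phi(\hat W)$, or any full path if there is no output. The claim is trivial if $\mathrm{SKF}(Q)=0$, so we may assume $W(Q)\ge1/3$.

Subadditivity of $h$ and the bound $h(x)\le2\sqrt x$ give $\phi(w-\epsilon')\ge\phi(w)-3\sqrt{\epsilon'}$. Theorem 1 then yields

$$\mathrm{SKR}(P)\ge R(Q)\big(\mathrm{SKF}(Q)-3\sqrt{\epsilon'}-8\epsilon'\big),$$

and $3\sqrt{\epsilon'}+8\epsilon'\le\epsilon^2$. ∎

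## IV. Optimality of the Algorithm

The exponential time hypothesis (ETH) implies that 3-SAT on $V$ variables cannot be solved in time $2^{o(V)}$ [15]. The assumption FPT ≠ W[1] states that $k$-Clique has no algorithm with running time $f(k)n^{O(1)}$. Our first lower bound holds even for noiseless hardware.

**Theorem 2.** *Let $F=1$ and $T=\infty$, so that $\mathrm{SKR}=R$.*

1. *Finding the best path is NP-hard, and there is no FPTAS unless FPT = W[1]. Both statements hold when all lengths lie between 10 and 100 km.*
2. *Under ETH, no algorithm finds a $(1-\epsilon)$-optimal path in time $2^{o(\ell^2)}|I|^{O(1)}$, even when all lengths lie between 10 and 100 km.*
3. *Under ETH, no algorithm does so for unrestricted lengths in time $2^{o(\ell^2\log\ell)}|I|^{O(1)}$.*

Both exponents in Theorem 1 are thus optimal up to constant factors. The proof perturbs the lengths of a reference chain so that the second-order change in $M$ measures the inconsistency of a constraint-satisfaction instance. It also shows that, unless FPT = W[1], no exact algorithm runs in time $f(F)|I|^{O(1)}$ for $F<1$.

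Our second lower bound comes from memory noise.

**Theorem 3.** *Given a network, $F$ and $T$, it is NP-hard to decide whether some full path has $\mathrm{SKR}>0$. Unless P = NP, no polynomial-time algorithm guarantees any positive fraction of the optimal key rate on all instances.*

Hence the condition on $\mathrm{SKF}(Q)$ in Corollary 1 cannot be dropped.

## V. Conclusion

For bounded link lengths, the price of accuracy $\epsilon$ in swap-ASAP pathfinding is $(1/\epsilon)^{\Theta(\log(1/\epsilon))}$, where the lower bound assumes ETH. For unrestricted lengths, the exponent gains a factor $\log\log(1/\epsilon)$. The dependence on the network size is polynomial for all hardware parameters.

These are worst-case results. We have not implemented the algorithm, its constants are large, and we do not claim that it is faster than the heuristics of [1] on typical networks. Theorems 1 and 3 concern the key fraction of the average state. Averaging the key fraction over individual runs defines a different utility, to which Theorem 2 still applies. Finding an approximation scheme for that utility, or for protocols with cut-offs or distillation, is left open.

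## References

[1] M. Tang, G. Hinkley, K. Goodenough, S. Krastanov, G. Avis, "Routing in non-isotonic quantum networks," arXiv:2511.20628.

[2] M. Caleffi, "Optimal routing for quantum networks," *IEEE Access* 5, 2017.

[3] L. Bacciottini, S. Maji, D. Towsley, G. Vardoyan, "Utility-based path selection and configuration in quantum networks via layered shortest paths," arXiv:2609.16198.

[4] S. Kar, A. Mukhopadhyay, "On utility-optimal entanglement routing in quantum networks," arXiv:2603.01197.

[5] R. Hassin, "Approximation schemes for the restricted shortest path problem," *Math. Oper. Res.* 17, 1992.

[6] C. Papadimitriou, M. Yannakakis, "On the approximability of trade-offs and optimal access of web sources," FOCS 2000.

[7] E. Nikolova, J. Kelner, M. Brand, M. Mitzenmacher, "Stochastic shortest paths via quasi-convex maximization," ESA 2006.

[8] D. Segev, S. Singla, "Efficient approximation schemes for stochastic probing and selection-stopping problems," arXiv:2007.13121.

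[9] J. Li, A. Deshpande, "Maximizing expected utility for stochastic combinatorial optimization problems," arXiv:1012.3189.

[10] F. Gao, W. Li, J. Wellner, "How many Laplace transforms of probability measures are there?" *Proc. AMS* 138, 2010.

[11] L. Kamin, E. Shchukin, F. Schmidt, P. van Loock, "Exact rate analysis for quantum repeaters with imperfect memories and entanglement swapping as soon as possible," arXiv:2203.10318.

[12] K. Goodenough, T. Coopmans, D. Towsley, "On noise in swap ASAP repeater chains: exact analytics, distributions and tight approximations," arXiv:2404.07146.

[13] C. Knauer, S. König, D. Werner, "Fixed parameter complexity and approximability of norm maximization," arXiv:1307.6414.

[14] A. Das et al., "Parameterized complexity of $L_p$-Lipschitz constants for input convex neural networks and $L_p$-norm maximization over zonotopes," arXiv:2608.24865.

[15] R. Impagliazzo, R. Paturi, F. Zane, "Which problems have strongly exponential complexity?" *J. Comput. Syst. Sci.* 63, 2001.

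## Appendix

Symbols introduced within one part of the Appendix are local to that part.

### A. Evaluating the Memory Noise

A different recursion for $Z$ is given in [12]. The following one is convenient because all of its terms are nonnegative.

**Lemma 4.** *For a walk with $k$ edges, $Z$ can be computed with $O(k^3)$ arithmetic operations.*

*Proof.* The sum $\sum_i|X_i-X_{i+1}|$ counts the pairs (round, repeater) such that exactly one of the repeater's two links is unfinished after that round. A maximal interval $[a,b]$ of unfinished links contributes $\partial(a,b)=\mathbf 1[a>1]+\mathbf 1[b<k]$ to this count. By memorylessness, distinct intervals evolve independently.

Let $V(a,b)$ be the expected noise factor that such an interval produces in all later rounds. Let $U(a,b)=\theta^{\partial(a,b)}V(a,b)$, and set $U=V=1$ on empty intervals. We condition on the leftmost link that succeeds in the next round, if there is one. This gives

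$$V(a,b)=\frac{\sum_{j=a}^bq_a\cdots q_{j-1}\,p_j\,U(a,j-1)\,V(j+1,b)}{1-\theta^{\partial(a,b)}q_a\cdots q_b}.$$

Evaluate the intervals in order of increasing size. Then $Z=V(1,k)$. ∎

### B. Bounds on the Waiting Time

*Proof of Lemma 2.* For a walk with at most $n$ edges, put $H(t)=\sum_eH_e(t)$ and $G(t)=e^{-H(t)}=\Pr(\max_iX_i\le\Delta t)$. Let

$$\tilde M=\mathbb E\lceil\max_iX_i/\Delta\rceil=1+\sum_{t\ge1}(1-G(t)).$$

Then $M\le\Delta\tilde M\le M+\Delta-1$. If the walk contains $e^*$, then $M\ge1/p_{e^*}$, so $\Delta\tilde M\le(1+\epsilon)M$. Since $1-G(t)\le ne^{-\epsilon t}$, the terms with $t>J$ sum to at most $\epsilon$. The tangent inequality

$$1-G(t)\le1-g_t+g_t\ln g_t+g_tH(t)\tag{1}$$

now gives $M\le\hat M_g$.

For the path $Q$, we will construct $g$ with

$$0\le g_t\le G(t),\qquad\sum_{t\le J}(G(t)-g_t)\le3\epsilon\tilde M.\tag{2}$$

For such $g$, the right side of (1) is at most $1-g_t$. Rounding the costs adds at most $\epsilon$ to $\hat M_g/\Delta$. Thus $\hat M_g\le(1+5\epsilon)\Delta\tilde M\le(1+7\epsilon)M$. The cost bound follows from $g_tH(t)\le G(t)\ln(1/G(t))\le1$.

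Let $t_0\le J$ be the first integer with $G(t_0)\ge\epsilon$, so that $H(t_0)\le\ell$. For $t<t_0$, set $g_t=0$. These terms contribute at most $2\epsilon\tilde M$ to (2), because $G(t)\le2\epsilon(1-G(t))$ there.

Let $\eta=\epsilon/(2J)$. If $|\hat H-H|\le\eta$ on $t_0\le t\le J$, then $g_t=\min\{1,e^{-\hat H(t)-\eta}\}$ completes (2). It remains to describe such an $\hat H$ with few bits, and $\mathcal N$ is obtained by listing all descriptions and all $t_0$. Write $\omega=\ln(1/\eta)=O(\ell+\log\log n)$. We use the expansion

$$H_e(t_0+s)=\sum_{j\ge1}\mu_{e,j}\,e^{-j\nu_es},\qquad\mu_{e,j}=e^{-j\nu_et_0}/j,$$

whose total mass over $e\in Q$ is at most $\ell$.

*Bounded lengths.* All $\nu_e$ exceed a positive constant, so $H(t_0+s)\le\eta$ once $s$ exceeds $O(\omega)$. Record the earlier values to accuracy $\eta$. This gives $2^{O(\omega^2)}\le2^{O(\ell^2)}n^{O(1)}$ descriptions.

*General lengths.* Call an edge slow if $\nu_et_0\le1$. A slow edge has $H_e(t_0)>1/3$, so there are at most $3\ell$ of them. For each one, record $\ln\nu_e\in[-\ell,0]$ to accuracy $\eta/(9\ell)$. Since $|\partial H_e/\partial\ln\nu_e|\le1$, the total error is at most $\eta/3$. This takes $O(\omega^2)$ bits.

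For the other edges, let $B=\lceil\log_2\ln(6n/\eta)\rceil$. The terms with $j\nu_et_0>2^B$ have total mass at most $2ne^{-2^B}\le\eta/3$, and we drop them. Group the remaining terms by the index $a\in\{1,\dots,B\}$ for which $2^{a-1}<j\nu_et_0\le2^a$. With $\rho=1-j\nu_et_0/2^a\in[0,1/2)$ and $\pi_i(z)=e^{-z}z^i/i!$, we have

$$e^{-j\nu_es}=\sum_{i\ge0}\rho^i\,\pi_i(2^as/t_0).$$

The remaining terms therefore sum to $\sum_{a,i}c_{a,i}\,\pi_i(2^as/t_0)$, where $0\le c_{a,i}\le2^{-i}c_{a,0}$ and $\sum_ac_{a,0}\le\ell$.

Keep only the indices $i<\lceil\log_2(6\ell/\eta)\rceil$, and record these coefficients to accuracy $\eta/(6B)$. As $\sum_i\pi_i=1$, each of the two steps causes an error of at most $\eta/6$.

The whole description has $O(B\omega^2)$ bits, with $B=O(\log(\ell+\log n))$. This is $O(\ell^2\log\ell)$ if $\log n\le\ell^3$, and $O(\log n)$ otherwise. ∎

### C. Bounds on the Memory Noise

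Let $\rho(x,y)=1-\theta^{|x-y|}$, which satisfies the triangle inequality. For a walk, write $f_i=\rho(X_i,X_{i+1})$ and $d_i=\mathbb Ef_i$, so that $Z=\mathbb E\prod_i(1-f_i)$.

**Lemma 5.**

1. *The sums of $d_i$ over odd $i$ and over even $i$ are each at most $\ln(1/Z)$.*
2. *In a walk with at least two edges, every edge has $0\le\beta_e\le2\ln(1/Z)$.*
3. *Any $X_e$ and $X_{e'}$ can be coupled so that $\mathbb E\rho(X_e,X_{e'})\le|\beta_e-\beta_{e'}|$.*

*Proof.* (1) The $f_i$ of one parity are independent. Dropping the other factors gives $Z\le\prod(1-d_i)\le e^{-\sum d_i}$.

(2) Let $X,X'$ be independent copies of $X_e$. Then $\Pr(X\ne X')=2q_e/(1+q_e)\ge q_e$. Conditional on $X\ne X'$, the difference $|X-X'|$ is distributed as $X$. Hence

$$\mathbb E\theta^{|X-X'|}\le p_e+q_e\,\mathbb E\theta^X=e^{-\beta_e}.$$

For any $y$, the triangle inequality gives $(\mathbb E\theta^{|X-y|})^2\le\mathbb E\theta^{|X-X'|}$. Conditioning on the time $y$ of a neighboring edge yields $Z\le e^{-\beta_e/2}$.

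(3) Suppose $p_{e'}\le p_e$, and mark each success of $e$ with probability $p_{e'}/p_e$. Let $X_e$ be the first success and $X_{e'}$ the first marked success. The difference $X_{e'}-X_e$ is nonnegative and independent of $X_e$. So $\mathbb E\theta^{X_{e'}-X_e}=e^{-(\beta_{e'}-\beta_e)}$, and the claim follows. ∎

*Proof of Lemma 3.* By Lemma 5(2), each of the at most $2r$ entries of a signature takes $O(1/\delta)$ values. This gives $2^{O(\ell^2)}$ signatures.

Let $P$ have $k$ edges, and define $u_P(x)=\mathbb E[\prod_{i<k}(1-f_i)\mid X_k=x]$. Expanding the product from its last factor gives

$$\prod_{i<k}(1-f_i)=\sum_{j=0}^{k-1}(-1)^jf_{k-1}\cdots f_{k-j}\prod_{i\le k-j-2}(1-f_i).$$

In term $j$, the two products involve disjoint sets of variables. With $Z_0=1$, its conditional expectation is

$$(-1)^jZ_{k-j-1}\,\mathbb E[f_{k-1}\cdots f_{k-j}\mid X_k=x].$$

For $j<r$, we compare this expression for $P$ and $P'$. Couple corresponding edges by Lemma 5(3). Each $f_i$ then changes by at most $2\delta$ in expectation, and $Z_{k-j-1}$ changes by at most $\delta$. All factors lie in $[0,1]$, so term $j$ changes by at most $(2j+1)\delta$. The total over $j<r$ is at most $r^2\delta=\epsilon/12$.

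The terms with $j\ge r$, if there are any, sum to

$$f_{k-1}\cdots f_{k-r}\prod_{i\le k-r-1}(1-f_i),$$

since $r$ is even. This lies between $0$ and $f_{k-2}f_{k-4}\cdots f_{k-r}$. The factors of the last product are independent of one another and of $X_k$. By Lemma 5(1) and the inequality of arithmetic and geometric means, its expectation is at most $(2\ln4/r)^{r/2}\le2^{-r/2}\le\epsilon/24$. The same holds for $P'$. Altogether,

$$\sup_x|u_P(x)-u_{P'}(x)|\le\epsilon/6.$$

Now write $Z(P\oplus S)=\mathbb E[u_P(X_e)v(X_e)]$, where $v(x)=\mathbb E[\theta^{|x-X_{e'}|}\psi(X_{e'})]$ and $\psi\in[0,1]$ depends only on $S$. With $\bar v=\mathbb E\psi(X_{e'})$, we have $0\le\bar v-v(x)\le\mathbb E\rho(x,X_{e'})$. Therefore

$$\begin{aligned}Z(P'\oplus S)-Z(P\oplus S)&=\bar v\,\big(Z(P')-Z(P)\big)-\mathbb E\big[(u_{P'}-u_P)(X_e)\,(\bar v-v(X_e))\big]\\&\ge-\tfrac\epsilon6\,\mathbb E\rho(X_e,X_{e'}).\end{aligned}$$

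∎

### D. Correctness and Running Time

*Proof of Theorem 1.* The bounds $R(P)\ge\hat R$ and $W(P)\ge\hat W$ follow from Lemmas 1 and 2. Removing loops leaves a subsequence of the walk, and its round duration is at most $\tau_*$.

Let $Q=(e_1,\dots,e_k)$ have $W(Q)\ge1/3$. Consider the run in which $e^*$ is its longest edge and $g$ is given by Lemma 2. Since $Z(Q)\ge1/3$, Lemma 5(1) shows that the junctions of $Q$ satisfy $\sum_id_i<3$. Put $d_k=0$.

We claim that for each $i$ the algorithm stores an $i$-edge walk $P_i$ that ends with $e_i$, has the same cost as $(e_1,\dots,e_i)$, and satisfies

$$Z\big(P_i\oplus(e_{i+1},\dots,e_k)\big)\ge Z(Q)-\frac\epsilon6\sum_{j\le i}d_j.\tag{3}$$

For $i=1$, take $P_1=(e_1)$. Given $P_i$, Lemma 1 and (3) imply $Z(P_i\oplus e_{i+1})\ge1/3-\epsilon/2>1/4$. The cost of this walk is within the limit, so it is not discarded. Let $P_{i+1}$ be the walk stored from its group. If $i+1<k$, then (3) follows from Lemma 3. If $i+1=k$, it follows because the stored walk has the largest $Z$ in its group.

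The output produced by $P_k$ has $\hat W\ge W(Q)-\epsilon/2$ and $\hat R\ge(1-7\epsilon)R(Q)$.

Each run has $2^{O(\ell^2)}n^{O(1)}$ groups, and each extension is evaluated by Lemma 4. Multiplying by $|\mathcal N|$ and by the number of edges gives the stated operation counts.

Finally, polynomially many bits of precision suffice. The recursion of Lemma 4 has depth at most $n$, values in $[0,1]$, and denominators at least $\min_ep_e\ge2^{-O(|I|)}$. The other quantities are short sums of elementary functions. Computing $Z$, $\beta_e$ and the unrounded costs to within a sufficiently small $(\epsilon/n)^{O(1)}$ changes each comparison and each rounding cell by a similar amount. We round $g$, $\hat R$ and $\hat W$ downward and costs upward. The accumulated error fits into the slack between $\epsilon/2$ and $\epsilon$, and between $7\epsilon$ and $8\epsilon$. ∎

### E. Hardness of Optimizing the Rate

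Consider a constraint system with $d$ variables taking values in $\{0,\dots,2^b-1\}$. Here $b$ is sufficiently large and $d\le\frac14b\ln b$. Each constraint involves at most three variables and is given by a nonempty list of allowed tuples. After merging constraints on the same set of variables, there are at most $d^3$ of them.

We specify an edge by its *decay rate* $\lambda=-\ln q_e$. For $j=0,\dots,d$, let

$$x_j=\tanh(1+j/b),\qquad\lambda_j=-\ln x_j.$$

Then $\lambda_0\approx0.272$ and $\lambda_j\ge1-x_j\ge e^{-2}b^{-1/2}$.

A *bundle* is a chain with one edge $(j,m)$ of reference decay rate $m\lambda_j$ for every $j$ and every integer $1\le m\le m_j:=\lfloor2\lambda_0/\lambda_j\rfloor$. It has one further *tuning edge* of reference decay rate $\lambda_0$.

The network is a series connection. It begins with an *anchor edge* of decay rate $\lambda_d/2$. It continues with one stage per constraint, consisting of parallel bundles, one for each allowed tuple. A full path thus chooses one tuple per constraint.

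We will perturb the decay rates within the bundles very slightly. The anchor remains the longest edge, so $\tau$ is fixed and maximizing $R$ means minimizing $M$. If $d\le b$, all reference decay rates lie in $[0.018,0.545]$, and all lengths lie between 10 and 100 km.

At the reference values, all full paths have the same $\mathrm{poly}(b)$ decay rates. Let $G_0(t)=\prod_e(1-e^{-\lambda_et})$ be their common distribution function, and define

$$\langle f,f'\rangle=\sum_{t\ge1}G_0(t)f(t)f'(t),\qquad\chi_\lambda(t)=\frac t{e^{\lambda t}-1}.$$

Differentiating $M=1+\sum_{t\ge1}\big(1-\prod_e(1-e^{-\lambda_et})\big)$ at the reference values gives, for $e\ne e'$,

$$\partial_eM=-\langle1,\chi_{\lambda_e}\rangle,\qquad\partial_e\partial_{e'}M=-\langle\chi_{\lambda_e},\chi_{\lambda_{e'}}\rangle.\tag{4}$$

Near these values, $M$ and its partial derivatives of order at most three are bounded by $1+\mathrm{poly}(b)\sum_tt^3e^{-\lambda_dt/4}=\mathrm{poly}(b)$.

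Let $\mu$ be the Möbius function, and put $\psi_j=\sum_{m\le m_j}\mu(m)\chi_{m\lambda_j}$. These functions are quantitatively linearly independent.

**Lemma 6.** *Every real vector $c$ satisfies $\|\sum_jc_j\psi_j\|\ge e^{-8b}\max_j|c_j|$.*

*Proof.* Expanding the geometric series gives

$$\psi_j(t)/t=\sum_{i\ge1}x_j^{it}\sum_{m\mid i,\ m\le m_j}\mu(m).$$

The inner sum equals $1$ for $i=1$ and vanishes for $2\le i\le m_j$. It is always at most $m_j$ in modulus. Since $x_j^{m_j+1}\le x_0^2$, we obtain

$$|\psi_j(t)/t-x_j^t|\le O(b)\,x_0^{2t}.\tag{5}$$

Next consider $B_j(z)=\prod_{i\ne j}(z-x_i)/(1-x_iz)$. It has modulus one on the unit circle, so its Taylor coefficients form a unit vector. Pairing this vector with the sequence $y_s=\sum_ic_i'x_i^s$, for arbitrary coefficients $c'_i$, gives $c_j'B_j(x_j)$. By the addition formula for $\tanh$,

$$|B_j(x_j)|=\prod_{i\ne j}\tanh\frac{|i-j|}b\ge\exp\Big(-2b\int_0^\infty\ln\coth u\,du\Big)=e^{-\pi^2b/4}.$$

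The Cauchy–Schwarz inequality therefore gives $(\sum_{s\ge0}y_s^2)^{1/2}\ge e^{-3b}\max_j|c_j'|$.

For $t\ge15b$, a union bound gives $G_0(t)\ge1/2$. Apply the preceding estimate with $c_j'=c_jx_j^{15b}$, and use (5):

$$\Big\|\sum_jc_j\psi_j\Big\|\ge2^{-1/2}\big(e^{-3b}x_0^{15b}-\mathrm{poly}(b)\,x_0^{30b}\big)\max_j|c_j|.$$

The claim follows because $e^{-4.1b}<x_0^{15b}<e^{-4.05b}$. ∎

**Lemma 7.** *In time polynomial in $b$ and the total list size, one can choose the edge lengths and an accuracy $\epsilon=2^{-\Theta(b)}$ with the following property. If the constraint system is satisfiable, then every $(1-\epsilon)$-optimal path encodes a satisfying assignment.*

*Proof.* By Lemma 6, the span of the $\psi_j$ has dimension $d+1$. It therefore contains orthonormal functions $f_u=\sum_jc_j^{(u)}\psi_j$, for $u=1,\dots,d$, with $\langle1,f_u\rangle=0$. Their coefficients satisfy $|c_j^{(u)}|\le e^{8b}$.

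Let $\sigma=2^{-Cb}$ for a large constant $C$. In the bundle for a tuple $(a_u)$, increase the decay rate of edge $(j,m)$ by

$$\sigma\,\mu(m)\sum_ua_uc_j^{(u)}.$$

Expand $M$ to second order. By (4), the first-order effect of these shifts vanishes. The cross term between bundles in different stages, with tuples $a$ and $a'$, is $-\sigma^2\sum_ua_ua_u'$, where the sum runs over their shared variables. The second-order term within a bundle is $\sigma^2S$, for a computable number with $|S|\le2^{O(b)}$.

Let $n_u$ be the number of constraints that contain variable $u$. Increase the decay rate of the tuning edge by $\sigma^2\zeta$, where

$$S-\zeta\,\langle1,\chi_{\lambda_0}\rangle=\tfrac12\sum_u(n_u-1)a_u^2.$$

Since $\langle1,\chi_{\lambda_0}\rangle\ge x_0^{15b}/2$, we have $|\zeta|\le2^{O(b)}$.

For a path that chooses tuple $a^i$ in stage $i$, Taylor's theorem now gives

$$M=M_0+\frac{\sigma^2}2\sum_u\ \sum_{i<i'\text{ containing }u}\big(a_u^i-a_u^{i'}\big)^2\pm2^{O(b)}\sigma^3.$$

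Here $M_0$ is the reference value, and the constant in $O(b)$ does not depend on $C$. We choose $C$ so that the error is below $\sigma^2/20$.

All the series involved can be truncated after $\mathrm{poly}(b)$ terms. By Lemma 6, the linear algebra needs only $O(b)$ bits of precision. We can thus compute $O(b)$-bit lengths while adding at most another $\sigma^2/20$ to the error.

Consistent choices then have $M\le M_0+0.1\sigma^2$, and all other choices have $M\ge M_0+0.4\sigma^2$. Since $M_0\le\mathrm{poly}(b)$, the accuracy $\epsilon=\sigma^3$ separates the two cases. ∎

*Proof of Theorem 2.* (1) A 3-SAT formula on $V$ variables is a constraint system with $d=b=V$ and lists of at most eight tuples. Lemma 7 is then a polynomial-time reduction.

For $k$-Clique on $n'$ vertices, take $d=k$ and $b=O(k+\log n')$ with $b\ge\max(k,\log_2n')$. Require every pair of variables to name adjacent vertices. Then $1/\epsilon=(2^kn')^{O(1)}$, so an FPTAS would give FPT = W[1].

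(2), (3) Divide the $V$ variables of a 3-SAT formula into $d$ blocks of at most $b$ variables. Each clause involves at most three blocks. The resulting network has size $2^{O(b)}$, and $\ell=\Theta(b)$. For (2), choose $d=b=\lceil\sqrt V\rceil$, so that $\ell^2=\Theta(V)$. For (3), choose the least $b$ for which $d=\lfloor\frac14b\ln b\rfloor$ satisfies $db\ge V$, so that $\ell^2\log\ell=\Theta(V)$. In either case, an algorithm with the stated running time would solve 3-SAT in time $2^{o(V)}$. ∎

In the Clique reduction, all full paths have the same number $O(k^4)$ of edges. With $T=\infty$ and a suitable $F=1-\Theta(k^{-4})$, they all have the same positive SKF. This proves the claim about exact algorithms made after Theorem 2.

### F. Hardness of Deciding Whether Key Can Be Generated

*Proof of Theorem 3.* We reduce from Partition: given positive integers $a_1,\dots,a_N$ with sum $A$, decide whether there are signs $s_i$ with $\sum_is_ia_i=0$. For a large constant $C$, let

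$$D=\lceil C(N+\log_2A)\rceil,\qquad k=4D^2,\qquad q=1-p=k^{-2},\qquad\Gamma=q^{-D^2/50}.$$

The reference chain has an anchor edge with failure probability close to $2q$, followed by edges $1,\dots,k$ with failure probability $q$. Set $T=\tau$, so that $\theta=1/e$, and write $Y_j=X_j-1$. With probability $1-O(1/k)$, all links succeed in the first round, so $Z\ge0.9$.

*Spectrum of the reference chain.* On square-summable sequences indexed by $y\ge0$, define

$$K(y,y')=\theta^{|y-y'|},\qquad\Pi=\mathrm{diag}(pq^y),\qquad S=\Pi^{1/2}K\Pi^{1/2}.$$

The Toeplitz symbol of $K$ lies in $[1/3,3]$, so $\Pi/3\le S\le3\Pi$. By the min–max principle, the eigenvalues of $S$ satisfy $\mu_m\in pq^m[1/3,3]$. Hence $z_m:=\mu_m/\mu_0\in q^m[1/9,9]$.

The unit eigenvectors satisfy $\|\Pi^{1/2}\varphi_m\|^2\le3\mu_m$. Using this directly for $y\le m$, and together with $\varphi_m=S\varphi_m/\mu_m$ for $y\ge m$, gives

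$$|\varphi_m(y)|\le9q^{|y-m|/2}.$$

So we can choose signs with $\varphi_m(m)=1-O(q)$. The eigenvalue equation at $y=1$ then gives $\varphi_0(1)=\Theta(\sqrt q)$.

Let $\mathsf Y=\mathrm{diag}(y)$ and $c_m=\langle\varphi_m,\mathsf Y\varphi_0\rangle$, in the standard inner product. The estimates above give $c_1=\Theta(\sqrt q)$ and $\sum_mc_m^2\le1$.

*Correlations.* Let $\mathsf E$ denote expectation after reweighting by $\theta^{\sum|Y_j-Y_{j+1}|}/Z$. We have $Z=\langle v_L,S^{k-1}v_R\rangle$, where

$$v_R(y)=\sqrt{pq^y},\qquad v_L(y)=\sqrt{pq^y}\ \mathbb E\theta^{|y-Y_0|}$$

and $Y_0$ belongs to the anchor. Both vectors are within $O(\sqrt q)$ of $\varphi_0$. Moments of the $Y_j$ are obtained by inserting $\mathsf Y$ at the corresponding positions, and $\|\mathsf YS\|=O(1)$.

For $D^2<j<j'\le k-D^2$, we may project the two outer powers of $S$ onto $\varphi_0$, with an error of $O(z_1^{D^2-1})=O(\Gamma^{-25})$. Hence

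$$\mathsf EY_j=c_0+O(\Gamma^{-25}),\qquad\mathsf{Cov}(Y_j,Y_{j'})=\sum_{m\ge1}c_m^2z_m^{j'-j}+O(\Gamma^{-25}).\tag{6}$$

*The network.* For $i=1,\dots,N$, define a polynomial of degree at most $D$ by

$$\Phi_i(z)=(\alpha_i+\alpha_i'z)(z-1)\prod_{m=2}^{D-1}(z-z_m),$$

where $\alpha_i,\alpha_i'$ are determined by

$$c_1z_1^{-2iD}\Phi_i(z_1)=a_i,\qquad c_1z_1^{2iD}\Phi_i(1/z_1)=-a_i.\tag{7}$$

At both $z_1$ and $1/z_1$, every factor after the first has modulus at least $z_1/2$. The absolute values of the coefficients $\Phi_{i,u}$ therefore sum to at most $Aq^{-O(ND)}$. This is at most $\Gamma$ when $C$ is large.

Let $\sigma=\Gamma^{-4}$. Stage $i$ consists of the positions $j=D^2+2iD-u$, for $0\le u\le D$. Replace it by two parallel chains, one for each sign $s_i$, in which position $j$ has failure probability $qe^{\xi_j}$ with $\xi_j=s_i\sigma\Phi_{i,u}$. Full paths correspond to sign vectors, and the anchor remains the longest edge.

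*The noise of a path.* With $\xi_j=0$ outside the stages,

$$\ln Z(\xi)=\ln Z(0)+\ln\mathsf E\,e^{\sum_j\xi_jY_j}+\sum_j\ln\frac{1-qe^{\xi_j}}{1-q}.$$

Near $\xi=0$, the reweighted law has density at most $2$ with respect to a product of geometric laws. So the third derivatives of $\ln Z$ are $O(1)$, and the second-order Taylor remainder is $O(k^3\sigma^3\Gamma^3)=o(\sigma^2)$.

The linear term is $o(\sigma^2)$, by (6) and $\Phi_i(1)=0$. The quadratic terms within a stage do not depend on its sign. By (6), the cross term between stages $i<i'$ is

$$\sigma^2s_is_{i'}\Big(\sum_{m\ge1}c_m^2\,z_m^{2D(i'-i)}\,\Phi_i(z_m)\,\Phi_{i'}(1/z_m)+O(\Gamma^{-23})\Big).$$

The term $m=1$ equals $-a_ia_{i'}$ by (7), and the terms $2\le m<D$ vanish. Positions in different stages are at least $D$ apart, so the terms $m\ge D$ total at most $\Gamma^2z_D^D\le\Gamma^{-23}$. Consequently, uniformly in the signs,

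$$\ln Z=\Lambda-\frac{\sigma^2}2\Big(\sum_is_ia_i\Big)^2+o(\sigma^2),\tag{8}$$

where $\Lambda$ does not depend on the signs.

All the required numbers can be computed to $\mathrm{poly}(D)$ bits from a $\mathrm{poly}(D)$-dimensional truncation of $S$. Rounding the lengths to this precision preserves (8). Applying Lemma 4 to the path with all signs positive determines $\Lambda$ to within $o(\sigma^2)$. We then choose a rational $F<1$ such that

$$(k+1)\ln w_0+\Lambda-\sigma^2/4=\ln w_{\rm th}+o(\sigma^2).$$

This is possible because $e^{\Lambda}\ge0.9-o(1)>w_{\rm th}$. By (8), a full path has $W>w_{\rm th}$ exactly when $\sum_is_ia_i=0$. Thus a path with positive key rate exists exactly when the Partition instance is solvable, and any such path reveals a solution. ∎
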